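# A shorter proof of the polynomial bound on Reidemeister moves for each link type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby proved that any two diagrams of a fixed link type are related by polynomially many Reidemeister moves. We give a much shorter proof. Least weight normal surfaces are used to shorten the 1-skeleton of a fixed hierarchy, so that arc presentations need only be applied to discs with short boundary. Large Euclidean regions in these discs are ruled out by the pigeonhole principle.

## 1. Introduction

Coward and Lackenby [7] bounded the number of Reidemeister moves needed to relate two diagrams of any link, but their bound is a tower of exponentials. For the unknot, Hass and Lagarias [11] found an exponential bound and Lackenby [17] a polynomial one. Lackenby has recently extended the latter result to every link type [18]. We give a new proof of his theorem.

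**Theorem 1.1.** *For every link type $K$ in $S^3$ there is a polynomial $p_K$ such that any two diagrams of $K$, with $c_1$ and $c_2$ crossings, are related by at most $p_K(c_1)+p_K(c_2)$ Reidemeister moves.*

As noted in [18], it follows that recognising $K$ is in NP. That paper also computes $p_K$ for some knots, which we do not attempt.

### 1.1. Outline of the proof

The overall plan is Lackenby's. We fix a hierarchy for the exterior of $K$, in the tradition of Haken and Matveev [20], and bring it to polynomial size one surface at a time. A fixed isotopy then finishes the job.

The difficulty is that the next surface may have both exponential area and exponentially long boundary. In [18] the two are reduced together, a little at a time. This requires exponentially controlled hierarchies, wedge insertions, nested admissible envelopes, and a long analysis of Euclidean regions with boundary. None of these appears here, because we treat the two problems separately.

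The boundary is shortened in one step, with no Reidemeister moves. In a least weight surface, all but polynomially many normal discs have many parallel copies on both sides. For a suitable hierarchy, these discs carry no essential curve or arc. The surface is then a polynomial piece together with discs and half-discs, and we push the earlier surfaces across the half-discs. Parallelity bundles come from [16] and are used to find short curves in [19]. Bounds on the length of product regions go back at least to Cooper and Long [6].

What remains is a family of discs with short boundary. We simplify them by the exchange moves of Birman–Menasco [1], Cromwell [8] and Dynnikov [10], applied to many parallel sheets at once as in [17]. As there, the obstacle is a large Euclidean region, and one shows that such a region yields a closed surface. Our proof of this is a short count, modelled on the linear complexity of interval exchanges.

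We use no result of [18]. From [17] we use only the theorem on split links and the elementary costs of exchange moves.

### 1.2. Structure of the paper

Section 2 sets up the language and states the theorem about discs. Section 3 shows how to add one surface, and Section 4 builds the hierarchy. The theorem about discs is proved in Sections 5 and 6, which are independent of Sections 3 and 4. Section 7 completes the proof.

### 1.3. Notation

Everything is piecewise linear. Until Section 7.3, the link $K$ is non-split. We use without comment Waldhausen's results [21] that homotopic disjoint incompressible surfaces are parallel, and that an incompressible surface homotopic into the boundary is boundary-parallel.

## 2. Scaffolds

### 2.1. Small polyhedra

A polyhedron in $\mathbb R^3\subset S^3$ has *size* at most $n$ if it is a union of at most $n$ straight simplices. Given an input of size $n$, a number is *small* if it is bounded by a polynomial in $n$ that depends only on $K$. A polyhedron is small if its size is small. A map is small if it is linear on the simplices of a small triangulation. We use four elementary facts.

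- **(P1)** A small polyhedron is a subcomplex of a small triangulation of $S^3$, in which the outside of a large simplex counts as one tetrahedron. Derived subdivisions then give small regular neighbourhoods, collars and parallel copies.
- **(P2)** A small disc or annulus has a small parametrisation extending any given small parametrisation of its boundary.
- **(P3)** Suppose that a link is isotoped through small polygons, whose vertices move along a small number of algebraic arcs of bounded degree. Then its diagram changes by a small number of Reidemeister moves. Indeed, each move is caused by a coincidence among at most three edges.
- **(P4)** Disjoint small curves have small linking number.

### 2.2. Definitions

A *scaffold* is a 2-dimensional polyhedron $Y\subset S^3$ with a graph $\Gamma$, where $K\subset\Gamma\subset Y$ and $Y-\Gamma$ is a surface. We allow circles as components of $\Gamma$. The components of $Y-\Gamma$ are *faces*, and the closures of the components of $S^3-Y$ are *chambers*. We require that each chamber is an irreducible 3-manifold, and that each face lies in two different chambers and is $\pi_1$-injective in both. A torus in $Y$ is *tiled* if all its faces are discs.

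Let $S$ be a two-sided incompressible surface in a chamber, with no sphere components and no boundary curve that is trivial in a face. To *add* $S$ is to adjoin two parallel copies of $S$ to $Y$ and their boundaries to $\Gamma$. The result is a scaffold.

A *copy* of $Y$ is its image under an orientation-preserving homeomorphism of $S^3$. We say that $Y$ *leads to* a finite list of scaffolds if the following holds. Given any copy of $Y$ of size $n$, a small number of Reidemeister moves turns its link into the link of a small copy of a scaffold on the list. Boundedly many such steps can be composed.

A fixed system of curves and arcs in $Y$ is *short* if, in every copy, it can be made small by an isotopy preserving $Y$ and $\Gamma$. By (P2), this holds if it lies in the union of:

- a neighbourhood of $\Gamma$;
- the disc faces;
- the annular faces bounded by circle components of $\Gamma$.

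In the last case, twisting is undone by rotating a boundary circle.

### 2.3. Discs and tori

**Theorem 2.1.** *Let $Y\subset S^3$ be a 2-dimensional polyhedron with irreducible complementary regions. Let $\Lambda\subset Y$ be a graph containing $K$ such that $Y-\Lambda$ is a union of disjoint open discs. Suppose that some neighbourhood of $\Lambda$ in $Y$ is small. Then a small number of Reidemeister moves turns $K$ into the link of a small copy of $(Y,\Lambda)$.*

Nothing is assumed about the size of the discs themselves.

**Lemma 2.2.** *A small torus in $S^3$ contains two small curves that meet once, one null-homologous on each side.*

*Proof.* Choose a small parametrisation, and hence a basis of small curves. The required classes generate the left and right kernels of the matrix of linking numbers between this basis and its push-off. The entries of this matrix are small by (P4). ∎

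These two curves are determined up to isotopy. So a scaffold with a torus face leads to one in which that torus is tiled.

## 3. Normal surfaces

### 3.1. Weight and depth

Let $Z$ be a chamber of a scaffold $Y$. Choose some of its non-disc faces, possibly none, and remove from them a thin neighbourhood of $\Gamma$. Call the result $F$, and let $\partial_0Z$ be the closure of $\partial Z-F$. Write $\hat Z$ for the double of $Z$ along $F$, with $\hat Z=Z$ if $F$ is empty. Define $\hat S$ similarly for a surface $S\subset Z$. A *cusp* is a component of $\partial_0Z$ that is an annulus or a torus.

A two-sided properly embedded surface $S$ is *essential* if $\hat S$ is incompressible and has no sphere or boundary-parallel components. Throughout this section, $S$ is essential and $S\cap\partial_0Z$ is short.

A *curve* in $S$ is a simple closed curve or a simple arc with ends in $F$. It is *trivial* if it cuts off a disc, or a *half-disc* that meets $\partial Z$ in one arc of $F$. Equivalently, its double is null-homotopic in $\hat S$.

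Take a copy of $Y$ of size $n$. Make $S\cap\partial_0Z$ small, and choose a small triangulation $T$ of $Z$ with $F$ as a subcomplex. The *weight* $w(S)$ is the lexicographically ordered pair that counts the points of $S$ on boundary edges and then on interior edges.

Suppose that $S$ has least weight up to isotopy fixing $\partial_0Z$. The usual normalisation moves show that we may take $S$ to meet each tetrahedron in discs. Those that miss $\partial_0Z$ are normal triangles and squares, and the union of the others is small. Moreover, no edge of $T$ forms a bigon with $\partial S$ in $F$.

A normal disc missing $\partial_0Z$ is *$k$-deep* if it has at least $k$ parallel copies on each side. Let $U_k\subset S$ be the union of the $k$-deep discs, less a thin neighbourhood of all other discs. For fixed $k$, the surface $S-U_k$ is small. Shifting by at most $k$ sheets embeds each component of $U_k$ in $S$, and shifting by one sheet takes $U_{k+1}$ into $U_k$.

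### 3.2. Shortening the boundary

**Proposition 3.1.** *Suppose that every curve in $U_k$ is trivial, where $k$ does not depend on the copy of $Y$. Then a small number of Reidemeister moves produces a small copy of the scaffold obtained by adding $S$.*

*Proof.* Each component of $U_{k+1}$ lies in a disc or half-disc cut off by one of its frontier curves. Otherwise it would be the complement of such discs in a component of $S$ missing $\partial_0Z$, and would contain a non-trivial curve. The maximal such discs and half-discs are disjoint, and the rest $S^\circ$ of $S$ is small. If $E$ is one of these half-discs, call $E\cap F$ a *long arc*.

We first find a graph that cuts $F$ into discs and is small apart from the long arcs. Let $E$ have frontier $a$ and long arc $b$. Shift $a$ by one sheet, to either side. The resulting arc $a'\subset U_k$ is trivial, so it cuts off a half-disc meeting $F$ in an arc $b'$.

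The arcs $b$, $b'$ and the tracks of the two ends of $a$ form a loop in $F$. This loop is null-homotopic in $Z$, and hence in $F$. In the universal cover of $F$, the tracks join distinct lifts of $\partial S$, because there are no bigons. So the lifted loop is simple and bounds a rectangle whose interior misses the lifts of $\partial S$. Call the image of this rectangle a *strip*. Thus each long arc is flanked by two strips.

Overlapping strips unite to form longer strips. They cannot close up into an annulus, since the arcs $a$ and $a'$ would then contain a loop in $U_k$ homotopic to a component of $\partial S$. Consider the graph in $F$ consisting of:

- $\partial F$ and $\partial S\cap F$;
- the ends of the maximal strips;
- the arcs into which $\partial S$ cuts the edges of $T$, omitting those inside strips.

This graph cuts $F$ into discs. Nothing is attached to the interior of a long arc, and so the graph is small apart from the long arcs.

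Now slide each long arc across its half-disc onto the frontier, dragging $F$ along. This isotopy of $Y\cup S$ fixes $K$. Let $\Lambda$ be the image of our graph, together with the 1-skeleta of small triangulations of $S^\circ$ and $Y-F$. Its complement in the new copy of $Y\cup S$ consists of discs. It has a small neighbourhood there, since along each frontier arc the dragged sheets run parallel to $S$. Apply Theorem 2.1, and then take two parallel copies of $S$ using (P1). ∎

### 3.3. The parallelity bundle

Take the regions between adjacent parallel normal discs missing $\partial_0Z$, and remove a thin neighbourhood of all other regions. The result is an $I$-bundle, the *parallelity bundle*. Its frontier consists of annuli and rectangles, which we call *bands*. A band misses the edges of $T$, and its two *ends* are curves in $S$.

**Lemma 3.2.** *Let $P$ be a component of the parallelity bundle whose horizontal boundary contains a non-trivial curve. Then the fibres of $P$ are not homotopic into $S$ relative to their endpoints.*

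*Proof.* Suppose that they are. If a band $R$ of $P$ has a non-trivial end, then $R$ is parallel to a subsurface $E$ of $S$. (For a rectangle, apply Waldhausen's theorem in the double.)

This subsurface meets an edge of $T$. Indeed, there are such points just outside every end of a band. So otherwise $E$ would be the whole horizontal boundary of $P$. Then $P$ would be the twisted $I$-bundle over a Möbius band, in which $R$ is not parallel to $E$. Replacing $E$ by $R$ therefore lowers the weight, which is impossible.

So all bands of $P$ have trivial ends. The horizontal boundary of $P$ is then one side of a component $S_1$ of $S$, less some discs and half-discs, and $S_1$ misses $\partial_0Z$. Exchanging the endpoints of the fibres gives an orientation-reversing homeomorphism of the closed surface $\hat S_1$ that is homotopic to the identity. This is also impossible. ∎

### 3.4. Acylindrical surfaces

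We call $\hat Z$ *hyperbolic* if it has a geometrically finite hyperbolic structure whose parabolic elements all come from boundary tori. The lifts of $\hat S$ to the universal cover of $\hat Z$ are the edges of a dual tree.

**Lemma 3.3.** *Suppose that one of the following holds.*

*(a) $\hat S$ is the family of JSJ tori of $\hat Z$, which is not covered by a torus bundle.*

*(b) $\hat Z$ is hyperbolic, each component of $\hat S$ is geometrically finite, and $S$ meets annular cusps only in spanning arcs.*

*Then there is a $k$ with the following property. If $g\ne1$ fixes a reduced path of length $k$ in the tree, then (b) holds and $g$ is parabolic. Moreover, the path makes a full turn round a cusp. That is, it contains $m+1$ consecutive lifts meeting the boundary plane preserved by $g$, where $m\geq1$ is the number of curves of $\hat S$ on the corresponding torus.*

*Proof.* Case (a) is the acylindricity of the JSJ splitting [22, Lemma 2.4]. It is stated there for closed manifolds, but the proof is unaffected by boundary. It uses only that distinct boundary subgroups of a piece meet trivially or in the fibre subgroup, and that fibres do not match across a JSJ torus. (Twisted $I$-bundles over the Klein bottle are first removed by passing to a cover.)

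In case (b), the convex core of each component of $\hat S$ maps properly to the hyperbolic manifold. Every closed geodesic meets a fixed compact set. So a loxodromic element preserves only boundedly many lifts.

Suppose that $g$ lies in a cusp group $\Pi\cong\mathbb Z^2$. A geometrically finite group has finitely many conjugacy classes of maximal parabolic subgroups. So the lifts preserved by non-trivial elements of $\Pi$ form finitely many $\Pi$-orbits. If $\hat S$ misses the torus, they lie within bounded distance of a vertex fixed by $\Pi$. Otherwise they lie within bounded distance of the axis of $\Pi$. This axis consists of the lifts meeting the boundary plane, which are distinct because $\hat S$ has no boundary-parallel annulus. The lemma follows. ∎

Arrange that $S$ meets each cusp in close parallel copies of one curve or arc, with no vertex of $T$ between them. These divide the cusp into some narrow gaps and one *wide gap*.

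Let $\tau$ assign an integer to each cusp met by $S$. Form $S_\tau$ by rotating each cusp, within a collar, so that its curves advance by that many places. Suppose that each of these cusps is a tiled torus, or is formed by an annular face bounded by circle components of $\Gamma$. Then there are only finitely many $S_\tau$, up to homeomorphisms of $S^3$ preserving $Y$ and $\Gamma$.

**Proposition 3.4.** *Under this assumption and those of Lemma 3.3, $Y$ leads to the scaffolds obtained by adding the surfaces $S_\tau$.*

*Proof.* Minimise the weight over all $\tau$ and all isotopies fixing $\partial_0Z$. We claim that only finitely many $\tau$ attain the minimum.

If not, infinitely many $S_\tau$ are isotopic to one surface $S'$, and their twisting is unbounded at some cusp. Fix a lift of $\hat S$ meeting a plane over that cusp. Twisting moves its boundary line along the plane. So it gives infinitely many distinct lifts of $\hat S'$, all with the same limit set and the same boundary lines away from the cusps. If there is such a line, this is absurd. If not, the component has negative Euler characteristic. Then some loxodromic axis lies in the convex hulls of infinitely many lifts, contradicting the properness used in Lemma 3.3. This proves the claim.

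Choose the lexicographically greatest minimising $\tau$, and rename the resulting surface $S$. By Proposition 3.1, it suffices to show that every curve in $U_k$ is trivial.

Suppose that $c\subset U_k$ is non-trivial. The element given by its double preserves the lifts containing the successive shifts of $c$. By Lemma 3.2, these form a reduced path. So, by Lemma 3.3, one of the shifts crosses a wide gap. Thus some component $P$ of the parallelity bundle has fibres homotopic to an arc across this gap, and its horizontal boundary contains curves parallel to the two sides $b$ and $b'$ of the gap.

Since $P$ misses $b$, it has a band $R$ with one end parallel to $b$. The other end is then parallel to $b'$. These ends cut off collars $C$ and $C'$ from $S$. The surface $C\cup R\cup C'$ is homotopic to the gap, and hence parallel to it.

Pushing $C$ across the product region replaces it by $R$ and a parallel copy of $C'$. This changes the twisting by one place, and the new weight is $w(S)-w(C)+w(C')$. Pushing $C'$ instead changes the twisting the opposite way, and gives weight $w(S)+w(C)-w(C')$. Both surfaces must therefore have least weight. This contradicts the choice of $\tau$. ∎

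### 3.5. Seifert fibre spaces

**Proposition 3.5.** *Let $Z$ be a Seifert fibred chamber with planar base and at most two singular fibres. Suppose that its faces are discs and vertical annuli. Then $Y$ leads to scaffolds in which $Z$ is cut into solid tori by vertical annuli.*

*Proof.* Take $F$ empty. Each boundary torus contains a short fibre, since it is either tiled or has a vertical annular face.

Suppose that $Z$ has at least two boundary tori, and fix short fibres $b_1$ and $b_2$ on two of them. Any annulus joining $b_1$ to $b_2$ is isotopic to a vertical one, and any two differ by a homeomorphism fixing $\partial Z$. Lift the corresponding arcs to the universal cover of the base orbifold, starting from a fixed point over $b_1$. Among the finitely many classes of least weight, let $S$ be one whose lifted arc ends furthest to the right.

Suppose that $U_1$ contains a core of $S$. Then some band $R$ has as one end a core $a$ on the right side of $S$. Let $a'$ be its other end.

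- If $a'$ is also on the right side, replace the annulus between $a$ and $a'$ by $R$. The weight does not increase.
- If $a'$ is on the left side, follow $S$ from $b_1$ to $a$, cross $R$, and run parallel to $S$ from $a'$ to $b_2$. This annulus and the one with $a$ and $a'$ interchanged have total weight $2w(S)$. So both have least weight.

In either case, Lemma 3.2 shows that we have a least weight annulus ending further to the right. This is a contradiction. So Proposition 3.1 applies, and adding $S$ reduces the number of boundary tori.

Now suppose that $\partial Z$ is connected and $Z$ is not a solid torus. Let $S$ be a vertical annulus separating the two singular fibres, bounded by close parallel copies of a short fibre. Its twists $S_\tau$ are pairwise non-isotopic relative to $\partial Z$, as one sees in the base. So we may take the greatest $\tau$ of least weight.

If $U_1$ contains a core, there is a band with non-trivial ends in the solid torus containing the wide gap. By Lemma 3.2 it is not parallel into $S$. So, together with two collars, it is parallel to the gap. The last paragraph of the proof of Proposition 3.4 gives a contradiction, and Proposition 3.1 again applies. ∎

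## 4. Hierarchies

### 4.1. Results from 3-manifold theory

We use the following standard results.

- **(H1)** A compact orientable Haken manifold that is atoroidal and not Seifert fibred is hyperbolic (Thurston; see [15]). If its volume is infinite, all its finitely generated subgroups are geometrically finite. If its volume is finite, a connected essential surface is geometrically finite unless it is a fibre or a semi-fibre [2, 5].
- **(H2)** Each Seifert fibred JSJ piece of a link exterior has a fibration with planar base and at most two singular fibres. Each other piece is homeomorphic to the exterior of a hyperbolic link [4].
- **(H3)** The exterior of a hyperbolic link contains a connected essential surface that is neither a fibre nor a semi-fibre [9].
- **(H4)** Let $Z$ be compact, orientable, irreducible and atoroidal. Let $F\subset\partial Z$ be incompressible, with no disc or torus components. Then the JSJ tori of $\hat Z$ may be taken to be doubles of annuli with boundary in $F$. Each piece $Z_0$ cut off by these annuli, with $F_0=F\cap Z_0$, is an $I$-bundle with horizontal boundary $F_0$, or is Seifert fibred with $F_0$ vertical, or has hyperbolic double along $F_0$ [13, 14, 3]. In the last case we call it a *hyperbolic piece*.

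Let $Y_0$ be the boundary of a union of disjoint solid tori having the components of $K$ as preferred longitudes. Its graph consists of $K$ and one meridian on each torus.

**Theorem 4.1.** *The scaffold $Y_0$ leads to scaffolds whose faces are discs and annuli, and whose chambers are balls and solid tori.*

The proof occupies the rest of this section.

### 4.2. The first surfaces

Add the JSJ tori of the exterior of $K$ by Proposition 3.4, and tile them by Lemma 2.2. Cut the Seifert fibred chambers into solid tori by Proposition 3.5. In each remaining chamber, add the surface from (H3) by Proposition 3.4.

From now on, every chamber $Z$ has two properties.

1. Every $\mathbb Z^2$ subgroup of $\pi_1Z$ is conjugate into a tiled boundary torus.
2. $Z$ is not a hyperbolic manifold of finite volume.

The first persists because no more tori are added, and because a cusp group acts with an axis on the tree of any essential surface meeting that cusp. The second holds because a chamber of finite volume would carry the whole fundamental group of its JSJ piece.

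By (1), $Z$ is atoroidal, and all its boundary tori are tiled unless it is a solid torus or $T^2\times I$. A chamber $T^2\times I$ has at least one tiled boundary torus, so it can be fibred with all its annular faces vertical. Whenever such a chamber appears, we at once cut it into solid tori by Proposition 3.5.

### 4.3. Cutting a chamber

Say that the trivial group has *height* $0$. A group has height at most $\ell$ if it acts without inversions on a tree, with vertex stabilisers of height at most $\ell-1$. Passing to a subgroup does not increase height. Every chamber has a hierarchy, so its fundamental group has finite height. The height is at most $1$ exactly when the chamber is a handlebody.

Let $Z$ be a chamber other than a ball or solid torus, and form $F$ from all its non-disc faces. We *cut* $Z$ in three steps.

**Step 1.** Add the annuli from (H4), using Proposition 3.4.

**Step 2.** In each hyperbolic piece, add an annulus parallel to each annular component of $\partial_0Z$, with boundary in $F$. These annuli are small by (P1). Each annular cusp of the piece is now formed by a face bounded by circle components of $\Gamma$.

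**Step 3.** In each hyperbolic piece $Z_0$, take a surface $S$ dual to an action that realises the height of $\pi_1Z_0$. Push any cores of annular cusps in $\partial S$ into $F_0$. Compress, boundary-compress along $F_0$, and discard spheres and boundary-parallel components. The resulting surface is essential, and the group of each complementary region still fixes a vertex. Add it by Proposition 3.4. This replaces $Z_0$ by chambers of smaller height.

For Step 3 we must check that the components of $\hat S$ are geometrically finite. By (H1), we need only exclude fibres and semi-fibres when $\hat Z_0$ has finite volume. Then $F_0$ is non-empty by (2). It is fixed by a reflection, so it is totally geodesic and $\chi(F_0)<0$. A fibre or semi-fibre in $\hat S$ has the whole sphere as its limit set, so it meets $F_0$ and is invariant under the reflection. Then $F_0$ is vertical in the complementary $I$-bundle. This gives $\chi(F_0)=0$, a contradiction.

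### 4.4. Termination

Call a chamber *final* if it is one of the following:

- a ball or a solid torus;
- an $I$-bundle over a closed surface, with horizontal boundary $F$;
- a handlebody with no hyperbolic piece, in which all the annuli from (H4) have boundary curves that are peripheral in their faces.

Order scaffolds lexicographically by three quantities:

1. the multiset of heights of the chambers that are not handlebodies;
2. the sum of $-\chi$ over the handlebody chambers other than balls;
3. the maximal number of disjoint, non-parallel, essential, non-peripheral closed curves in the faces.

Cutting a non-final chamber $Z$ lowers this complexity. If $Z$ is not a handlebody, it is replaced by handlebodies and chambers of smaller height, so (1) falls. If $Z$ is a handlebody, the annuli preserve (1) and (2). Any hyperbolic piece has genus at least two and is cut into balls, so (2) falls. If there is no hyperbolic piece, (3) falls.

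Each step has finitely many outcomes. By König's lemma, after boundedly many steps every chamber is final.

### 4.5. Excluding $I$-bundles

A final chamber other than a ball or solid torus has a face of negative Euler characteristic. So it remains to show that there is no such face $f$.

Suppose that there is one. On each side, $f$ is a horizontal boundary component of an $I$-bundle, up to collars. The horizontal boundary of this bundle consists of faces of the same kind. Following the bundles gives a periodic, bi-infinite chain of faces.

Let $S$ be the earliest added surface that contains a face of the chain. Then the chain stays in the chamber to which $S$ was added. Also, $S$ satisfies (b) of Lemma 3.3, since the other added surfaces are annuli and tori.

Lift the chain to the universal cover. It crosses lifts of the two copies of $S$ infinitely often, and these lifts are all preserved by $\pi_1f$. Two successive crossings cannot be on the same lift. For then the two faces would be homotopic in that copy of $S$ by an orientation-reversing map. But disjoint faces of negative Euler characteristic are not homotopic, and no orientation-reversing homeomorphism of such a face is homotopic to the identity.

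So the non-abelian group $\pi_1f$ fixes an infinite reduced path in the tree. By Lemma 3.3 all its non-trivial elements are parabolic, which is impossible. This proves Theorem 4.1. ∎

## 5. Arc presentations

In this section and the next we prove Theorem 2.1.

### 5.1. Arc presentations of graphs

View $S^3$ as an open book with disc pages, binding circle $\mathcal A$ and angular coordinate $\theta$. A graph is in an *arc presentation* if it meets $\mathcal A$ in finitely many points, including all its vertices, and the rest consists of arcs in distinct pages.

Project $\Lambda$ to the plane. After a planar isotopy, some straight line passes through the vertices, runs along each overpass, and otherwise crosses the diagram a small number of times. Lift the overpasses into a third half-plane and tilt the arcs apart. This puts $\Lambda$ in an arc presentation with a small number of arcs, without changing the diagram of $K$.

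Let $N$ be a thin neighbourhood of $\Lambda$, made of a ball around each point of $\Lambda\cap\mathcal A$ and a tube around each arc. The curves $Y\cap\partial N$ may be taken to miss $\mathcal A$. They divide into a small number of arcs, each of which lies on one ball or tube and meets every page at most once. Our moves will preserve this number and the number of arcs of $\Lambda$. So the bounds below are uniform throughout the process.

Let $M$ be the exterior of $N$. It is irreducible, because cutting it along the discs $Y\cap M$ gives irreducible manifolds. A *spanning system* is a union of disjoint discs in $M$ with boundary $Y\cap\partial N$. Any two spanning systems are isotopic relative to their boundary, so each one defines a copy of $Y$. The *weight* of a spanning system now means its number of points on $\mathcal A$.

### 5.2. A branched surface

The pages containing arcs of $\Lambda$ cut $M$ into balls, called *slabs*. Call the components of $\mathcal A\cap M$ *segments*.

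Take a spanning system $D$ of least weight $w$. By compressing and discarding spheres, we may assume that it meets these pages in arcs and the slabs in discs, called *pieces*. Subject to this, minimise the number of pieces. No piece meets a segment twice, since otherwise an isotopy would lower the weight.

A piece is *peripheral* if it meets $\partial N$. The number of these is small. The other pieces fall into a small number of parallel families, because the arcs in each page have only a small number of complementary regions that are not rectangles. Regard each peripheral piece as a family by itself.

Identifying parallel pieces, parallel arcs and points on the same segment gives a branched surface $B$ that carries $D$. The surfaces carried by $B$ correspond to the non-negative integer solutions of its matching equations, with one variable for each family.

The next proof is a form of the disc-patch argument of Jaco and Oertel [12].

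**Lemma 5.1.** *The branched surface $B$ carries no closed surface, and $\log w$ is small.*

*Proof.* Suppose that $B$ carries a closed surface. For large $m$, the union $S$ of $m$ parallel copies of $D$ is then a Haken sum $\Sigma+G$, with $\Sigma$ closed and non-empty. Choose such a sum with $|\Sigma\cap G|$ minimal. The intersection is non-empty, since $S$ has no closed component.

Give each piece area one, with parallel pieces having the same area form. Measure a subsurface of $S$ by its weight and then by its area. Any system of discs with the same boundary as $S$ splits into $m$ spanning systems. So $S$ has least weight among such systems, and least measure among those carried by $B$.

Each curve of $\Sigma\cap G$ leaves two trace curves in $S$, joined by a vertical annulus. Each trace curve bounds a disc in $S$. Let $E$ be such a disc of least measure, let $R$ be its annulus, and let $E'$ be the disc bounded by the other end of $R$. Replace $E'$ by $R\cup E$ if $E\subset E'$, and by $R$ and a parallel copy of $E$ otherwise. The weight does not increase.

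If the new surface folds back at $R$, then, as after an irregular exchange, it meets some page in an arc with both ends on one segment. Its weight could then be lowered, which is impossible. So the new surface is carried by $B$, and $E'$ has the same measure as $E$.

It follows that $E$ and $E'$ are disjoint, contain no other trace curves, and lie on the same side of $R$. Hence one belongs to $\Sigma$ and the other to $G$. Exchanging them lowers $|\Sigma\cap G|$, a contradiction.

Now consider the non-negative real solutions of the matching equations in which each peripheral piece occurs once. They form a polytope, which is bounded because $B$ carries no closed surface. By Cramer's rule, its vertices have coordinates at most exponential in a small number. The same is therefore true of $w$. ∎

### 5.3. Vertices and their types

Put one piece from each family in general position with respect to the pages, with no closed leaves and with all saddles at different levels, as in [10]. Let the other pieces run closely parallel to these.

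Call the points of $D\cap\mathcal A$ *vertices*. Outside the peripheral pieces, choose one leaf from each maximal run of non-singular leaves, just after the run begins, and call it an *edge*. The edges cut $D$ into *squares*, one around each saddle, and a small number of other tiles with a small number of sides.

A vertex is *peripheral* if it lies on a peripheral piece. Every vertex has small valence. A non-peripheral vertex has valence at least two, because the far end of its leaf changes at each saddle.

Two non-peripheral vertices have the same *type* if they lie on the same segment and their pieces are parallel in every slab. Each peripheral vertex has its own type. The number of types is small, and the vertices of one type are consecutive along $\mathcal A$. If two vertices of the same type are adjacent along $\mathcal A$, so are their corresponding neighbours in $D$.

### 5.4. Removing vertices of low valence

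The following is Dynnikov's move [10], applied to parallel sheets as in [17].

**Lemma 5.2.** *Suppose that some type consists of $m$ non-peripheral vertices of valence two or three. Then a small number of Reidemeister moves on $K$ gives an arc presentation of $\Lambda$ with a spanning system of weight at most $w-2m$.*

*Proof.* Let $X\subset\mathcal A$ be the interval spanned by these vertices. Their neighbours span two or three further intervals. All these intervals lie on different segments, since no piece meets a segment twice.

Suppose first that the valence is three. Label the intervals so that $X$ is joined in turn to $X_1$, $X_0$ and $X_2$, where $X_0$ is the middle one as seen from $X$. While $X$ is joined to $X_0$, the $m$ leaves divide each page into a left part containing $X_1$ and a right part containing $X_2$.

The saddles that begin this period are attached on the left of these leaves. So an arc just to their right sweeps out a wall that misses $D\cup N$, throughout the period and from just before those saddles. Reparametrise $\theta$ on the right of this wall, so that the arcs of $\Lambda$ there move to before those saddles. Symmetrically, move the arcs on the left to after the saddles that end the period. This isotopy fixes $\mathcal A$ and changes the presentation by exchange moves.

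For either valence, each page containing an arc of $\Lambda$ now joins $X$ to $X_1$ or to $X_2$. Call these pages of the *first* and *second kind*, and add a page if necessary so that both kinds occur. Compress $D$ so that it meets the slabs between these pages in discs.

Write the order along $\mathcal A$ as $X_1,J_1,X,J_2,X_2$, where $J_1$ and $J_2$ are the intervening intervals. In a page of the $i$th kind, the leaves from $X$ to $X_i$ separate $J_i$ from everything else. So we may interchange $J_1$ and $J_2$, keeping each arc of $\Lambda$ in its page. This is a generalised exchange move.

It is realised by an isotopy that carries $N$ and its curves along without twisting. Shrink $J_1$, together with the arcs of the first kind that end on it, and push it off $\mathcal A$ towards the pages of the second kind. Do the opposite with $J_2$, and slide the two past each other.

We build a new surface with the order $J_2,X',J_1$, where $X'$ contains $m$ vertices.

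- In a page of the first kind, delete the leaves from $X$ to $X_1$, and let $X'$ play the role of $X_2$.
- In a page of the second kind, delete the leaves from $X$ to $X_2$, and let $X'$ play the role of $X_1$.

The remaining arcs in each page can still be drawn disjointly. Together with the arcs on $\partial N$, they form disjoint curves on the boundary of each slab, which we cap with discs.

The new surface is obtained from the old by collapsing $m$ disjoint contractible sets. Each consists of the deleted leaves at one vertex of $X$ and the bigons between them. So, after discarding spheres, it is a spanning system of weight at most $w-2m$.

The presentation of $K$ has changed by a small number of exchange moves, cyclic permutations and generalised exchange moves. Each costs a small number of Reidemeister moves on the associated rectangular diagram [17, Lemmas 2.2–2.4]. Passing to and from that diagram has small cost by (P3). ∎

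## 6. Euclidean regions

### 6.1. The pigeonhole argument

A vertex is *flat* if it is non-peripheral and has valence four. Distances are measured along the edges of $D$.

**Lemma 6.1.** *Every vertex is a small distance from a vertex that is not flat.*

*Proof.* A *frame* at a flat vertex labels its edges north, east, south and west, in one of the two cyclic orders. There are eight frames, and a frame can be carried along an edge between flat vertices. So a word in the four directions determines a path from a framed vertex, for as long as the path stays among flat vertices. Its *itinerary* is the sequence of framed types that it visits.

Call two adjacent vertices of the same type a *splitting pair* if some corresponding neighbours have different types. Those neighbours are adjacent, so the number of splitting pairs is small. Let $p$ be a small bound for this number and for the number of types.

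We claim that a word of length $L\ge1$ has at most $16pL$ itineraries. List the starting vertices of one framed type in their order along $\mathcal A$. Two adjacent ones have the same itinerary unless their paths reach a splitting pair at some step. Paths can be retraced, so the step and the framed splitting pair determine the starting pair. Hence there are at most $8p+8pL$ itineraries, proving the claim.

Put $s=1536p^2$ and $r=32ps$. Suppose that all vertices within distance $2r$ of some vertex are flat. Then the ball of radius $2r$ in the square lattice $\mathbb Z^2$ develops into $D$, carrying frames with it.

Consider the word that goes $r$ steps east, returns, and goes $r$ steps north. It has at most $48pr=s^2$ itineraries. So two distinct points $u$ and $u+v$ of $\{0,\dots,s\}^2$ give the same itinerary. By symmetry, suppose that $v$ is not vertical. The vertical paths of length $r$ from $u$ and from $u+v$ then have the same itinerary.

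Next consider the word that goes horizontally and then vertically with total displacement $v$. It has at most $32ps=r$ itineraries. So it has the same itinerary from $u+(0,i)$ and from $u+(0,j)$, for some $0\le i<j\le r$.

These two paths, and the vertical paths between their starting points and between their endpoints, together bound a rectangle as a 1-chain. Its width is the horizontal component of $v$, and its height is $j-i$. The framed edge types in this 1-chain cancel in pairs. So the boundary edges of the rectangle can be paired, with each pair having the same image in $B$ and the rectangle lying on opposite sides.

The rectangle therefore gives a non-zero, non-negative solution of the matching equations that uses no peripheral piece. This is a closed surface carried by $B$, contradicting Lemma 5.1. ∎

### 6.2. The Euler characteristic argument

**Lemma 6.2.** *There is a small number $q$ such that, if $w>q$, some type contains at least $w/q$ non-peripheral vertices of valence two or three.*

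*Proof.* Let $\ell$ be the total number of such vertices. All but a small number of tiles are squares, and $\chi(D)\ge0$. So the sum of $4-\text{valence}$ over the non-peripheral vertices is at least minus a small number. Hence the number of non-flat vertices is at most $3\ell$ plus a small number.

Let $x$ be a flat vertex, and develop the largest flat ball about it. This shows that $x$ is reached from a nearest non-flat vertex by one edge, followed by a path of flat vertices with at most one turn. By Lemma 6.1, this path has small length. So each non-flat vertex accounts for a small number of vertices, and $w$ is at most a small multiple of $\ell+1$. As the number of types is small, the lemma follows. ∎

*Proof of Theorem 2.1.* While $w>q$, apply Lemmas 6.2 and 5.2, and then choose a new spanning system of least weight. Each step multiplies $w$ by at most $1-1/q$. Initially $\log w$ is small, by Lemma 5.1. So after a small number of steps we have $w\le q$.

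The pieces are now bounded by a small family of curves on the boundaries of the slabs. Realise them by pushing discs from these boundaries to different depths in a collar. Together with $Y\cap N$, they form a small copy of $Y$. ∎

## 7. From the hierarchy to Reidemeister moves

### 7.1. Solid tori

**Lemma 7.1.** *A scaffold as in Theorem 4.1 leads to one whose faces are discs and whose chambers are balls.*

*Proof.* Let $h$ take $Y$ to a copy of size $n$. By (P2), we may suppose that $h$ is small on $Y$ away from the annular faces. Moreover, there is a small homeomorphism $h'\colon Y\to h(Y)$ that differs from $h$ by some number $\tau_A$ of twists along each annular face $A$.

Let $V$ be a solid torus chamber with annular faces. Their cores are parallel and wind $d\neq0$ times round $V$. The total twisting $\sigma_V$ on $\partial V$ is a signed sum of the $\tau_A$. Thus $\sigma=L\tau$ for a fixed integer matrix $L$.

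If $\mu$ is a fixed meridian of $V$, then the small curve $h'(\mu)$ winds $\pm d^2\sigma_V$ times round $h(V)$. This is its intersection number with the small meridian given by Lemma 2.2. So $\sigma$ is small. Since $L$ is fixed, there is a small integer vector $\tau'$ with $L\tau'=\sigma$.

Twisting by $\tau-\tau'$ is isotopic to the identity on the boundary of every chamber, so it extends to $S^3$. Precomposing $h$ with this extension makes $h$ small on $Y$.

Now add a meridian disc to each solid torus, with boundary crossing the annular faces in spanning arcs. These boundaries are small, so Theorem 2.1 applies. ∎

### 7.2. A fixed isotopy

**Lemma 7.2.** *Let $Y$ be a scaffold whose faces are discs and whose chambers are balls. Given a copy of size $n$, a small number of Reidemeister moves reduces its link to a diagram with a bounded number of crossings.*

*Proof.* Let $U$ be the union of $Y$ and a collar in each chamber. By (P1) and (P2), the homeomorphism $h$ defining the copy may be chosen to be small on $U$.

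The complement of $U$ is a union of open balls. So there is a fixed polygonal isotopy within $U$ that takes $K$ into the interior of a tetrahedron. Follow this by shrinking $K$ linearly towards a point near which $h$ is affine.

The image of this isotopy under $h$ satisfies (P3). It ends at an affine image of a fixed polygon, which has a bounded number of crossings. ∎

### 7.3. Proof of the main theorem

*Proof of Theorem 1.1.* It suffices to relate any diagram of $K$ with $c$ crossings to one fixed diagram, using a number of moves polynomial in $c$.

Suppose first that $K$ is non-split. The diagram is the projection of a polygon of size polynomial in $c$. Thickening a zero-framed ribbon along this polygon gives a small copy of $Y_0$. Theorem 4.1 and Lemmas 7.1 and 7.2 now reduce the diagram to one with a bounded number of crossings, in polynomially many moves. There are finitely many such diagrams of $K$, and each is a fixed number of moves from the chosen one.

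Suppose now that $K$ is split. By [17, Theorem 1.2], at most $(49c)^{11}$ moves make the diagram disconnected, with at most $9c^2$ crossings. Polynomially many further moves place its two parts side by side. They represent proper sublinks of $K$, so the theorem follows by induction on the number of components. ∎

## References

1. J. Birman and W. Menasco, Studying links via closed braids IV, *Invent. Math.* 102 (1990).
2. F. Bonahon, Bouts des variétés hyperboliques de dimension 3, *Ann. of Math.* 124 (1986).
3. F. Bonahon and L. Siebenmann, The characteristic toric splitting of irreducible compact 3-orbifolds, *Math. Ann.* 278 (1987).
4. R. Budney, JSJ-decompositions of knot and link complements in $S^3$, *Enseign. Math.* 52 (2006).
5. R. Canary, A covering theorem for hyperbolic 3-manifolds and its applications, *Topology* 35 (1996).
6. D. Cooper and D. Long, Virtually Haken Dehn-filling, *J. Differential Geom.* 52 (1999).
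7. A. Coward and M. Lackenby, An upper bound on Reidemeister moves, *Amer. J. Math.* 136 (2014).
8. P. Cromwell, Embedding knots and links in an open book I, *Topology Appl.* 64 (1995).
9. M. Culler and P. Shalen, Bounded, separating, incompressible surfaces in knot manifolds, *Invent. Math.* 75 (1984).
10. I. Dynnikov, Arc-presentations of links: monotonic simplification, *Fund. Math.* 190 (2006).
11. J. Hass and J. Lagarias, The number of Reidemeister moves needed for unknotting, *J. Amer. Math. Soc.* 14 (2001).
12. W. Jaco and U. Oertel, An algorithm to decide if a 3-manifold is a Haken manifold, *Topology* 23 (1984).
13. W. Jaco and P. Shalen, Seifert fibered spaces in 3-manifolds, *Mem. Amer. Math. Soc.* 220 (1979).
14. K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.
15. M. Kapovich, *Hyperbolic manifolds and discrete groups*, Birkhäuser, 2001.
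16. M. Lackenby, The crossing number of composite knots, *J. Topol.* 2 (2009).
17. M. Lackenby, A polynomial upper bound on Reidemeister moves, *Ann. of Math.* 182 (2015).
18. M. Lackenby, A polynomial upper bound on Reidemeister moves for each link type, arXiv:2602.09923.
19. M. Lackenby and S. Schleimer, Recognising elliptic manifolds, arXiv:2205.08802.
20. S. Matveev, *Algorithmic topology and classification of 3-manifolds*, 2nd ed., Springer, 2007.
21. F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, *Ann. of Math.* 87 (1968).
22. H. Wilton and P. Zalesskii, Profinite properties of graph manifolds, *Geom. Dedicata* 147 (2010).
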